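# A short proof of radial scattering for the 2D nonlinear Schrödinger and Klein–Gordon equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one elementary proof of the radial scattering theorems of Guo and Shen. It covers both equations, both signs, and power as well as exponential nonlinearities. Scattering follows from a crude virial estimate by one application of Fubini's theorem. The variational theory follows from the fact that a concave function lies below its tangent. Apart from textbook analysis, we quote only the linear dispersive estimate.

## 1. Introduction

For $u:\mathbb R\times\mathbb R^2\to\mathbb C$, consider
$$
iu_t-\Delta u=f(u)\quad\text{(NLS)},\qquad u_{tt}-\Delta u+u=f(u)\quad\text{(KG)},
$$
where $\lambda=\pm1$ and
$$
f(z)=\lambda|z|^pz\ \ (p>2)\qquad\text{or}\qquad f(z)=\lambda\big(e^{\kappa|z|^2}-1-\kappa|z|^2\big)z\ \ (\kappa>0).
$$
We set $\kappa=0$ in the power case and $p=4$ in the exponential case. Let $F$ be the real function with $F(0)=0$ and $\partial_{\bar z}F=f$, and let $G=\bar zf-F$. In both cases
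$$
F(z)=\lambda\sum_jc_j|z|^{2+p_j},\qquad G(z)=\lambda\sum_j\frac{p_j}2\,c_j|z|^{2+p_j},\qquad c_j>0,\quad p_j\ge p>2 .
$$
In particular $|F|\le|G|$ and $|z||f|\le2|G|$.

For $\varphi\in H^1(\mathbb R^2)$ put
$$
A(\varphi)=\|\nabla\varphi\|_2^2,\quad B(\varphi)=\|\varphi\|_2^2-\int F(\varphi),\quad \Gamma(\varphi)=\int G(\varphi),\quad J=\frac{A+B}2 .
$$
These are finite, by the standard fact that $e^{c|\varphi|^2}-1\in L^1$ for every $c>0$. For $(\alpha,\beta)\ne(0,0)$ with $\alpha\ge0$ and $\alpha+\beta\ge0$, define
$$
K_{\alpha,\beta}(\varphi)=\frac d{d\tau}\Big|_{\tau=0}J\big(e^{\alpha\tau}\varphi(e^{-\beta\tau}\cdot)\big)=\alpha(A-\Gamma)+(\alpha+\beta)B,\tag{1}
$$
$$
m_{\alpha,\beta}=\inf\{J(\varphi):\ \varphi\ne0,\ K_{\alpha,\beta}(\varphi)=0\}.
$$

We treat the two equations together, with the following notation.

| | NLS | KG |
|---|---|---|
| state $\mathbf u\in\mathcal H$ | $u\in H^1$ | $(u,u_t)\in H^1\times L^2$ |
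| energy $E$ | $\frac12A(u)-\frac12\int F(u)$ | $J(u)+\frac12\Vert u_t\Vert_2^2$ |
| $\mathcal E$ | $E+\frac12\Vert u\Vert_2^2=J(u)$ | $E$ |
| $D(\mathbf u)$ | $A(u)$ | $A(u)+\Vert u_t\Vert_2^2$ |
| source $\mathbf f$ | $-if$ | $(0,f)$ |
| source space $Y$ | $H^1$ | $L^2$ |
| $\omega$ | $-\Delta$ | $\sqrt{1-\Delta}$ |
| $S(t)$ | $-ie^{it\omega}$ | $\omega^{-1}\sin t\omega$ |

Both $E$ and $\mathcal E$ are conserved. The free flow $U(t)$ is unitary on $\mathcal H$, and $\|\mathbf f\|_{\mathcal H}=\|f\|_Y$.

**Theorem** (Guo–Shen [GS, Theorems 1.1 and 1.2]). *Let $\mathbf u(0)\in\mathcal H$ be radial, and assume one of the following.*

*(a) $\lambda=-1$ and $f$ is a power.*

*(b) $\lambda=-1$, $f$ is exponential, and $E<2\pi/\kappa$.*

*(c) $\lambda=1$, $\mathcal E<m_{\alpha,\beta}$, and $K_{\alpha,\beta}(u(0))\ge0$.*

*Then the solution of (NLS) or (KG) is global and scatters: $U(-t)\mathbf u(t)$ converges in $\mathcal H$ as $t\to\pm\infty$.*

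In [GS, Theorem 1.2(b)] the energy is printed as $E_K(u_0,0)$. We read this as the conserved energy $E_K(u_0,u_1)$ at time $0$. That is the hypothesis used in the proof in [GS, §3], and in the result of [IMMN1] being reproved there. We make no claim for larger conserved energy.

### Previous proofs

Without radial symmetry, (a) is due to Nakanishi [N], and (b) to Ibrahim, Majdoub, Masmoudi and Nakanishi [IMMN1, IMMN2]. Part (c) is due to Ibrahim, Masmoudi and Nakanishi [IMN] for KG (see also [I]), and to [FXC, AN, Gu] for the power NLS. These proofs use induction on energy or concentration compactness. For the defocusing NLS one can use interaction Morawetz estimates instead, as in [IMMN2].

The simplest radial proofs I know follow Dodson and Murphy [DM], who build on Tao [T]. They are those of Arora, Dodson and Murphy [ADM] for the focusing power NLS, and of Guo and Shen [GS] for the whole theorem. Dinh, Keraani and Majdoub [DKM] also treat the focusing exponential NLS.

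In this method, a virial estimate is used to select a long time window on which the potential energy is small. The Duhamel integral is then split into a distant past, estimated by dispersion, and a recent past, estimated by nonlinear Strichartz estimates. The length of the window has to be balanced against the growth of the virial bound.

### What is new

The theorem is known. We keep the outline of [DM], a virial estimate followed by a small-data argument, and simplify it in three places.

1. **There is no window and no splitting** (§5). We bound the whole past by the dispersive estimate and average over the restarting time. The non-integrable decay $t^{-1}$ costs only a logarithm. Any bound $\int_0^L\|f(u)\|_1\,dt=o(L/\log L)$ therefore suffices.

2. **One inequality replaces the variational theory** (§2). A tangent line gives the explicit coercivity $\Gamma\le(J/m_{\alpha,\beta})A$ and leads to the independence of $(\alpha,\beta)$. We need no ground state, no sharp Gagliardo–Nirenberg inequality, and none of the results that [GS] imports from [IMN].

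3. **One norm and one nonlinear estimate cover all cases** (§3). We need no fractional chain rule, no improved radial Strichartz estimate, and no sharp Trudinger–Moser inequality. Duhamel terms are handled by Minkowski's inequality.

Several ingredients are borrowed. The virial weight is that of [OT, DM]. The description of the 2D threshold by the gradient norm is classical; see [IMN, §2]. The use of $L^q_tC^\sigma_x$ for exponential nonlinearities comes from [IMM, CIMM], and Lemma 2 is an elementary radial substitute for the logarithmic inequality used there.

## 2. The threshold

For $\lambda=1$ define
$$
\mu=\inf\{A(\varphi):\ \varphi\in H^1,\ B(\varphi)<0\}.
$$

**Lemma 1.** *Let $\lambda=1$.*

*(i) If $\varphi\neq0$ and $2J(\varphi)<\mu$, then either*
$$
A<\mu,\qquad B>0,\qquad \Gamma\le\frac{2J}{\mu}A,\tag{2}
$$
*or else $A>\mu$, $B<0$ and $\Gamma>A$. Hence, by (1), $K_{\alpha,\beta}(\varphi)$ is nonzero and has the sign of $\mu-A$.*

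*(ii) We have $2m_{\alpha,\beta}=\mu$ and $\kappa\mu\le4\pi$.*

*Proof.* For any $\varphi\ne0$, the function
$$
g(s)=\|\varphi\|_2^2-\sum_jc_js^{p_j/2}\int|\varphi|^{2+p_j},\qquad s\ge0,
$$
is concave. It satisfies $g(0)>0$, $g(1)=B$, $g'(1)=-\Gamma<0$, and $B(\sqrt s\,\varphi)=sg(s)$. Since $g(s)\to-\infty$, we have $\mu<\infty$. By the definition of $\mu$ and continuity, $g\ge0$ on $[0,\mu/A]$. As $g$ lies below its tangent at $s=1$, we get $0\le B-(\mu/A-1)\Gamma$, that is,
$$
(\mu-A)\Gamma\le AB=A(2J-A).\tag{3}
$$

(i) Since $2J<\mu$, (3) gives $(\mu-A)\Gamma<(\mu-A)A$. Thus $A\ne\mu$. If $A>\mu$, then $\Gamma>A$ and $B=2J-A<0$. If $A<\mu$, then (3) gives $B>0$ and
$$
\Gamma\le\frac{2J-A}{\mu-A}\,A\le\frac{2J}\mu\,A .
$$

(ii) Part (i) gives $2m_{\alpha,\beta}\ge\mu$. Conversely, let $B(\varphi)<0$ and choose $s\in(0,1)$ with $g(s)=0$. For $\ell>0$, the function $\psi=\sqrt s\,\varphi(\cdot/\ell)$ satisfies
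$$
B(\psi)=0,\qquad A(\psi)=sA(\varphi),\qquad\Gamma(\psi)=\ell^2\,\Gamma(\sqrt s\,\varphi).
$$
Choose $\ell$ so that $\Gamma(\psi)=A(\psi)$. Then $K_{\alpha,\beta}(\psi)=0$, so $2m_{\alpha,\beta}\le2J(\psi)<A(\varphi)$. Hence $2m_{\alpha,\beta}\le\mu$.

If $\kappa>0$, take Moser's functions [M], $\varphi_n=\sqrt{2/(\kappa n)}\,\min\big(n,\log_+(1/|x|)\big)$. They satisfy $A(\varphi_n)=4\pi/\kappa$ and $\|\varphi_n\|_2\to0$. The disc $|x|\le e^{-n}$ alone gives
$$
\int F(\varphi_n)\ge\frac\pi\kappa e^{-2n}(e^{2n}-1-2n-2n^2)\longrightarrow\frac\pi\kappa .
$$
So $B(\varphi_n)<0$ for large $n$, and $\mu\le4\pi/\kappa$. ∎

**A priori bounds.** Assume the hypotheses of the theorem. Let $\mathbf u$ be continuous in $\mathcal H$ on an interval containing $0$, and let it conserve $E$ and $\mathcal E$. Put $M^2=4\mathcal E$. Put $a_0=2E$ if $\lambda=-1$, and $a_0=2\mathcal E$ if $\lambda=1$. Then
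$$
\|\mathbf u(t)\|_{\mathcal H}\le M,\qquad D(\mathbf u(t))\le a_0,\qquad\kappa a_0<4\pi.\tag{4}
$$

For $\lambda=-1$ this follows from $F\le0$. For $\lambda=1$ we have $2J(u(t))\le a_0<\mu$, and so $\kappa a_0<4\pi$. Lemma 1 gives $A(u(0))<\mu$ and $A(u(t))\neq\mu$ for all $t$; both statements are trivial when the function is $0$. By continuity, $A(u(t))<\mu$ for all $t$. Hence $B(u)\ge0$ and $\int F(u)\le\Gamma(u)\le A(u)$. It follows that
$$
D(\mathbf u)=2\mathcal E-B(u)\le2\mathcal E,\qquad\|\mathbf u\|_{\mathcal H}^2=2\mathcal E+\int F(u)\le4\mathcal E .
$$

## 3. One space-time norm

**Exponents.** By (4) we can choose $b,q$, and then $k>\kappa$ and $a>a_0$, such that
$$
\max\Big(1,\frac{\kappa a_0}{2\pi}\Big)<b<\frac q2<\frac{\min(p,4)}2,\qquad ka<2\pi b .
$$

- For NLS, let $\nu(q)=2/q$ and $\gamma=0$.
- For KG, let $\nu(q)=\frac12-\frac1q$ and fix $\gamma\in(b+1-\frac q2,\,1)$.

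In both cases $0\le\gamma<1$, and $\sigma:=(b-\gamma)/q$ satisfies $0<\sigma<\nu(q)<1$. Our norm is
$$
\|u\|_{W(I)}=\|u\|_{L^q(I;C^\sigma)},\qquad \|\varphi\|_{C^\sigma}=\|\varphi\|_\infty+\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{|x-y|^\sigma}.
$$
From now on, constants may depend on $f$, $E$, $\mathcal E$ and these choices.

**Linear estimates.** Let $P_N$, $N=1,2,4,\dots$, be the Littlewood–Paley projections, with $P_1$ containing all low frequencies. The classical dispersive estimates (see, for example, [GPW, Theorem 1]) state that
$$
\|e^{it\omega}P_N\|_{L^1\to L^\infty}\lesssim d_N(t):=\begin{cases}\min(N^2,|t|^{-1})&\text{(NLS)},\\ N^2\min\big(1,(N|t|)^{-1/2},|t|^{-1}\big)&\text{(KG)}.\end{cases}
$$
Since $(1-\Delta)^{-1/2}$ is bounded on $L^1$, in both cases
$$
\|P_NS(t)\|_{L^1\to L^\infty}\le \frac{C_N}{1+|t|}.\tag{5}
$$
For $2<\tilde q<4$, the $TT^*$ argument and Young's inequality in time give
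$$
\|e^{it\omega}P_N\|_{L^2\to L_t^{\tilde q}L_x^\infty}\lesssim\|d_N\|_{L^{\tilde q/2}}^{1/2}\lesssim N^{1-\nu(\tilde q)} .
$$
Every free solution $v$ therefore satisfies
$$
\|P_Nv\|_{L^{\tilde q}(\mathbb R;L^\infty)}\lesssim N^{-\nu(\tilde q)}\|\mathbf v(0)\|_{\mathcal H}.\tag{6}
$$
Also, by Bernstein's inequality,
$$
\|w\|_{W(I)}\lesssim\sum_NN^\sigma\|P_Nw\|_{L^q(I;L^\infty)}.\tag{7}
$$
Since $\sigma<\nu(q)$, free solutions satisfy $\|v\|_{W(\mathbb R)}\lesssim\|\mathbf v(0)\|_{\mathcal H}$.

**The nonlinear estimate.** Let
$$
\Sigma=\{\varphi\text{ radial}:\ \|\varphi\|_{H^1}\le M+1,\ A(\varphi)\le a\},\qquad V(z)=\min(1,|z|)^qe^{k|z|^2}.
$$
The function $V$ increases with $|z|$. Since $q<p$ and $k>\kappa$,
$$
|f'(z)|\lesssim V(z),\qquad|f(z)|+|F'(z)|+|G'(z)|\lesssim|z|V(z),\tag{8}
$$
where primes denote real differentials. Write $r=|x|$. The Hölder and Sobolev inequalities give
$$
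\|(1+r^{-c})w\|_2\lesssim_c\|w\|_{H^1}\qquad(0\le c<1).\tag{9}
$$

**Lemma 2.** *There is $C_0\geq 1$ such that every $\varphi\in\Sigma$ satisfies $|\varphi|\le C_0r^{-1/2}$. Moreover, for $\varphi\in\Sigma$,*
$$
V(\varphi)\lesssim\min(1,|\varphi|)(1+r^{-b}),\qquad V(\varphi)\lesssim\|\varphi\|_{C^\sigma}^q(1+r^{-\gamma}),\tag{10}
$$
*and consequently*
$$
\int|\varphi|V(\varphi)\lesssim1,\qquad\|f(\varphi)\|_Y\lesssim\|\varphi\|_{C^\sigma}^q.\tag{11}
$$

*Proof.* The first claim is Strauss's inequality [S]:
$$
|\varphi(r)|^2\le2\int_r^\infty|\varphi||\varphi'|\le(\pi r)^{-1}\|\varphi\|_2\|\nabla\varphi\|_2 .
$$
For $r\le1$, Cauchy–Schwarz gives $|\varphi(r)|\le|\varphi(1)|+\big(\frac a{2\pi}\log\frac1r\big)^{1/2}$. Since $ka<2\pi b$, it follows that
$$
e^{k(|\varphi(r)|+1)^2}\lesssim1+r^{-b}\qquad\text{for all }r>0 .
$$
This proves the first bound in (10).

For the second, let $Z=\|\varphi\|_{C^\sigma}<\infty$ and $\rho=\max(1,Z)^{-1/\sigma}\le1$. For $r\le\rho$ we have $|\varphi(r)|\le|\varphi(\rho)|+1$. Since $b=q\sigma+\gamma$, we obtain for all $r>0$
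$$
e^{k|\varphi(r)|^2}\lesssim1+\max(r,\rho)^{-b}\le\rho^{-q\sigma}(1+r^{-\gamma})=\max(1,Z)^q(1+r^{-\gamma}).
$$
Multiplying by $\min(1,|\varphi|)^q\le\min(1,Z)^q$ completes the proof of (10).

The first bound in (11) follows from (10) and (9) with $c=b/2$. For NLS we have $\gamma=0$, so $\|f(\varphi)\|_{H^1}\lesssim\|V(\varphi)\|_\infty\|\varphi\|_{H^1}\lesssim Z^q$. For KG, $\|f(\varphi)\|_2\lesssim Z^q\|(1+r^{-\gamma})\varphi\|_2\lesssim Z^q$. ∎

Let $\mathbf v_T(t)=U(t-T)\mathbf u(T)$ be the free solution that agrees with $\mathbf u$ at time $T$. Duhamel's formula is
$$
\mathbf u(t)=\mathbf v_T(t)+\int_T^tU(t-s)\mathbf f(u(s))\,ds .
$$
Suppose $u$ takes values in $\Sigma$ on an interval $I\ni T$. Minkowski's inequality, the bound for free solutions, and (11) give
$$
\|u-v_T\|_{W(I)}+\|\mathbf u-\mathbf v_T\|_{L^\infty(I;\mathcal H)}\lesssim\|f(u)\|_{L^1(I;Y)}\lesssim\|u\|_{W(I)}^q.\tag{12}
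$$

The usual contraction argument now gives a global radial solution $\mathbf u\in C(\mathbb R;\mathcal H)$. It satisfies (4), so $u(t)\in\Sigma$, and $\|u\|_{W(I)}<\infty$ for bounded $I$. The Appendix gives the details, and justifies the conservation laws and the virial identity at this regularity.

## 4. A crude virial estimate

**Lemma 3.** *For large $L$, we have $\displaystyle\int_0^L\|f(u(t))\|_1\,dt\lesssim L^{5/6}$.*

*Proof.* Fix a smooth nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(s)=s$ for $s\le1$ and $\chi$ constant for $s\ge2$. For $R\ge1$ let $h(x)=R\chi(r/R)\,x/r$. The symmetric matrix $(\partial_jh_l)$ has eigenvalues $\chi'(r/R)$ and $R\chi(r/R)/r$. It is therefore nonnegative, and it is the identity for $r\le R$. Also
$$
|h|\lesssim R,\qquad|\operatorname{div}h|\lesssim1,\qquad|\Delta\operatorname{div}h|\lesssim R^{-2}.
$$

The operator $\Lambda=h\cdot\nabla+\frac12\operatorname{div}h$ is skew-symmetric for $\langle v,w\rangle=\operatorname{Re}\int v\bar w$. Put $\mathcal M=\frac12\langle iu,\Lambda u\rangle$ for NLS and $\mathcal M=\langle u_t,\Lambda u\rangle$ for KG. In both cases $|\mathcal M|\lesssim R$ and $-\mathcal M'=\langle-\Delta u-f(u),\Lambda u\rangle$. Integrating by parts gives the virial identity
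$$
-\mathcal M'=\int\Big(\sum_{j,l}\partial_jh_l\operatorname{Re}(\partial_ju\,\partial_l\bar u)-\frac14(\Delta\operatorname{div}h)|u|^2-\frac12(\operatorname{div}h)\,G(u)\Big).\tag{13}
$$
Let $\varepsilon=C_0R^{-1/2}$. For $r\ge R$ we have $|u|\le\varepsilon$, and so $|G(u)|\lesssim\varepsilon|u|^2$ there. Hence
$$
-\mathcal M'\ge\int_{r<R}|\nabla u|^2-\Gamma(u)-C\varepsilon.\tag{14}
$$

We claim that there is $c>0$ such that, for all large $R$ and all $t$,
$$
-\mathcal M'\ge c\int|G(u)|-C\varepsilon.\tag{15}
$$
For $\lambda=-1$ this is immediate from (14). For $\lambda=1$, fix $\theta\in(2\mathcal E/\mu,1)$ and put $\psi=(|u|-\varepsilon)_+$. This function vanishes for $r\ge R$, so
$$
A(\psi)\le\int_{r<R}|\nabla u|^2\le A(u)<\mu,\qquad\|\psi\|_2\le\|u\|_2 .
$$
Since $0\le|u|-\psi\le\varepsilon$, (8) and (11) give
$$
\int\big(|F(u)-F(\psi)|+|G(u)-G(\psi)|\big)\lesssim\varepsilon\int|u|V(u)\lesssim\varepsilon .
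$$
Thus $2J(\psi)\le2\mathcal E+C\varepsilon\le\theta\mu$ for large $R$. By (2), or trivially if $\psi=0$,
$$
\Gamma(u)-C\varepsilon\le\Gamma(\psi)\le\theta A(\psi)\le\theta\int_{r<R}|\nabla u|^2 .
$$
Together with (14), this proves (15) with $c=\theta^{-1}-1$.

Integrate (15) over $[0,L]$ with $R=L^{2/3}$ to get
$$
\int_0^L\!\!\int|G(u)|\lesssim R+LR^{-1/2}\lesssim L^{2/3}.
$$
Finally, for $0<\delta\le1$, considering $|z|\le\delta$ and $|z|>\delta$ separately shows that
$$
|f(z)|\lesssim\delta|z|^2+\delta^{-1}|G(z)|.
$$
Taking $\delta=L^{-1/6}$ proves the lemma. ∎

## 5. Scattering by averaging

The hypotheses are invariant under time reversal, so it suffices to consider $t\to+\infty$.

**Step 1: choosing the restarting times.** Define
$$
\eta(T)=\int_0^T\frac{\|f(u(s))\|_1}{1+T-s}\,ds .
$$
By Fubini's theorem and Lemma 3,
$$
\frac1L\int_0^L\eta(T)\,dT\le\frac{\log(1+L)}L\int_0^L\|f(u(s))\|_1\,ds\longrightarrow0\qquad(L\to\infty).
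$$
Hence there are times $T_n\to\infty$ with $\eta(T_n)\to0$. Let $I_n=[T_n,\infty)$.

**Step 2: the free evolution from $T_n$ is small.** By Duhamel's formula,
$$
w_n(t):=v_{T_n}(t)-v_0(t)=\int_0^{T_n}S(t-s)f(u(s))\,ds .
$$
So (5) gives, for each fixed $N$,
$$
\|P_Nw_n\|_{L^\infty(I_n;L^\infty)}\le C_N\,\eta(T_n)\longrightarrow0 .
$$
On the other hand, $w_n$ is a free solution with $\mathcal H$-norm at most $2M$. Interpolating with (6) for some $\tilde q\in(2,q)$ gives $\|P_Nw_n\|_{L^q(I_n;L^\infty)}\to0$.

Thus each term of the series (7) for $\|w_n\|_{W(I_n)}$ tends to $0$. By (6), the terms are bounded by the summable sequence $CN^{\sigma-\nu(q)}$. Hence $\|w_n\|_{W(I_n)}\to0$. Since $\|v_0\|_{W(\mathbb R)}<\infty$, we also have $\|v_0\|_{W(I_n)}\to0$. Therefore
$$
\|v_{T_n}\|_{W(I_n)}\longrightarrow0 .
$$

**Step 3: conclusion.** Given $\delta>0$, choose $n$ with $\|v_{T_n}\|_{W(I_n)}\le\delta$. The function $y(t)=\|u\|_{W([T_n,t])}$ is continuous and vanishes at $T_n$. By (12),
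$$
y(t)\le\delta+Cy(t)^q .
$$
Take $\delta$ so small that $C(2\delta)^q<\delta$. Then $y$ never reaches $2\delta$, so $\|u\|_{W(I_n)}\le2\delta$. By (12), $f(u)\in L^1(I_n;Y)$. Consequently
$$
U(-t)\mathbf u(t)=U(-T_n)\mathbf u(T_n)+\int_{T_n}^tU(-s)\mathbf f(u(s))\,ds
$$
converges in $\mathcal H$ as $t\to\infty$. This proves the theorem. ∎

## Appendix: the Cauchy problem

This material is standard (compare [IMM, CIMM]), and the earlier radial proofs quote it. We include it because it also follows from Lemma 2.

**Local existence.** Take radial data satisfying (4). Let $v$ be the corresponding free solution, and let $I=[-\tau,\tau]$. Two facts hold uniformly in the data.

- We have $A(v(t))\le a_0+2M^2\tau$ on $I$. Indeed, $D(\mathbf v)+\|v\|_2^2$ is constant and $\big|\frac d{dt}\|v\|_2^2\big|\le2M^2$.
- We have $\|v\|_{W(I)}\to0$ as $\tau\to0$. This follows from (7), Hölder's inequality in time, and (6) with $\tilde q$ slightly larger than $q$.

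Choose $\delta$ small, and then $\tau$ small. Let $\mathcal X$ be the set of radial $u$ with
$$
\|u-v\|_{L^\infty(I;H^1)}+\|u-v\|_{W(I)}\le\delta .
$$
By the two facts, every $u\in\mathcal X$ takes values in $\Sigma$ and satisfies $\|u\|_{W(I)}\le2\delta$.

Give $\mathcal X$ the metric of $L^\infty(I;X)$, where $X=L^2$ for NLS and $X=H^1$ for KG. It is complete by Fatou's lemma, since the $H^1$ and $C^\sigma$ norms are lower semicontinuous under $L^2$ convergence. The operators $S(t):L^2\to X$ are uniformly bounded. By (8)–(10),
$$
\|f(\varphi)-f(\psi)\|_2\lesssim\big(\|\varphi\|_{C^\sigma}^q+\|\psi\|_{C^\sigma}^q\big)\|\varphi-\psi\|_X\qquad(\varphi,\psi\in\Sigma).
$$
This and the estimates in (12) show that the Duhamel map sends $\mathcal X$ into itself, with Lipschitz constant $O(\delta^q)$. Its fixed point is a solution with $\mathbf u\in C(I;\mathcal H)$ and $u\in W(I)$.

The same difference estimate and Gronwall's inequality give uniqueness among such radial solutions. Since $f(u)\in L^1(I;Y)$, all the usual Strichartz norms of $u$ are finite on $I$, so $u$ is also the solution given by the standard local theories.

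**The identities.** Let $\zeta_n\ge0$ be radial mollifiers in $x$, and put $u_n=\zeta_n*u$. Then $u_n(t)\in\Sigma$ and $\|u_n\|_{C^\sigma}\le\|u\|_{C^\sigma}$. The function $u_n$ solves the equation with the additional source $e_n=\zeta_n*f(u)-f(u_n)$.

For almost every $t$, $u_n(t)\to u(t)$ in $H^1\cap L^\infty$, and so $e_n(t)\to0$ in $Y$. By (11) and dominated convergence, $e_n\to0$ in $L^1(I;Y)$.

The energy, virial and (for NLS) mass computations are legitimate for $u_n$. Their error terms are constant multiples of
$$
\langle e_n,\partial_tu_n\rangle,\qquad\langle e_n,\Lambda u_n\rangle,\qquad\langle e_n,iu_n\rangle .
$$
The second factors are bounded in $L^\infty(I;Y^*)$. For $\partial_tu_n$ in the NLS case, this uses $\|f(u)\|_{H^{-1}}\lesssim1$, which follows from (8)–(10). So the errors tend to $0$ in $L^1(I)$.

By (8)–(10) again, the maps $\varphi\mapsto F(\varphi)$ and $\varphi\mapsto G(\varphi)$ are Lipschitz from $\Sigma\subset H^1$ to $L^1$. Letting $n\to\infty$ gives the conservation of $E$ and $\mathcal E$, and the time-integrated form of (13).

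**Global existence.** By §2, the bounds (4) persist. The time $\tau$ is the same for all radial data satisfying (4), so the local construction can be iterated indefinitely.
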